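\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sk}{{\mathcal S}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Skein modules at the $4$th roots of unity:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sikora expressed the Kauffman bracket skein module at a primitive $4$th
root of unity in terms of the fundamental group, for cylinders over surfaces
and for submanifolds of rational homology spheres without $2$-torsion.
We give a short, self-contained proof of his theorem over any commutative
ring. Its two sides are quotients of one free module, and a rescaling of
the basis turns one list of relations into the other.
\end{abstract}

\section{Introduction}
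Throughout, $R$ is a commutative ring with $1$, and $A\in R$ is a primitive
$4$th root of unity, meaning that $A^2=-1$.\footnote{This is the identity
$A^{-1}=-A$ used in \cite{Si}. For other solutions of $A^4=1$ see the
remark at the end.} Manifolds are connected and oriented. A framing of a
link is a nowhere zero normal vector field; in diagrams it points at the
reader.

Consider a ball with two marked points at the bottom and two at the top.
Let $\one$ be the tangle of two vertical arcs and $E$ the tangle made of a
cap and a cup. Let $\sigma^{\pm1}$ be the crossing whose sign is $\pm1$
when both strands point upwards. The {\em skein module} $\Sk(M,R,A)$ of a
$3$-manifold $M$ is generated by the isotopy classes of framed unoriented
links in $M$, the empty one included, subject to the local relations
\begin{equation}\label{kauffman}
\sigma^{\eps}=A^{\eps}\,\one+A^{-\eps}E\qquad(\eps=\pm1),
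\end{equation}
\begin{equation}\label{circle}
L\cup\bigcirc=-(A^2+A^{-2})L=2L.
\end{equation}
Here $\bigcirc$ is a trivial framed knot in a ball missing $L$. The two
forms of (\ref{kauffman}) differ by a quarter turn of the ball.

Przytycki and Sikora \cite{PS1,PS2} identified the skein module at the
parameter $-1$ with the following algebra, for $G=\pi_1(M)$.\medskip

\noindent{\bf Definition} {\em The skein algebra $\Sk(G,R)$ of a group $G$
is the commutative $R$-algebra with generators $x_g$, $g\in G$, and relations
$x_e=2$ and $x_gx_h=x_{gh}+x_{gh^{-1}}$.}\medskip

Let $N$ be a rational homology sphere such that $H_1(N,\Z)$ has no
$2$-torsion. The exponent $r$ of this group is odd, so linking numbers in
$N$, which lie in $\frac1r\Z$, can be reduced modulo $4$. For disjoint
oriented links put\footnote{In \cite{Si}, $d=\widehat{lf}-lk\in\Z/4\Z$, where
$\widehat{lf}$ is a bilinear lift to $\frac1r\Z/4\Z$ of the linking form on
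$H_1(N,\Z)$. Bilinearity gives $r\,\widehat{lf}=0$, so $rd=-r\,lk$ in
$\Z/4\Z$. As $r$ is odd, the two definitions agree.}
$$d(L_1,L_2)=-lk(L_1,L_2)\in\Z/4\Z.$$
For a framed oriented link $L$ put $D(L)=d(L,L^*)$, where $L^*$ is the
push-off of $L$ along the framing. By bi-additivity, the parity of
$d(L_1,L_2)$ and the value of $D$ on a knot are independent of orientations.

\begin{theorem}\label{th1} (Sikora \cite{Si}; proof in Section \ref{sproofs})
For every $3$-dimensional submanifold $M\subset N$, the rule
\begin{equation}\label{product}
L_1\cdot L_2=(-1)^{d(L_1,L_2)}\,L_1\cup L_2,
\end{equation}
applied to disjoint links, makes $\Sk(M,R,A)$ an associative and commutative
$R$-algebra.
\end{theorem}

\begin{theorem}\label{th2} (Sikora \cite{Si}; proof in Section \ref{sproofs})
This algebra is isomorphic to $\Sk(\pi_1(M),R)$. The generator $x_g$
corresponds to $A^{D(K)}K$, for any framed knot $K$ freely homotopic to
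$g^{\pm1}$.
\end{theorem}

\section{Skein algebras of surfaces}
For a surface $F$, let $\Sk(F,R,A)$ be the skein module of $F\times[0,1]$
with the product in which $L_1\cdot L_2$ is $L_1$ stacked above $L_2$. It is
described by the following deformation of $\Sk(G,R)$, introduced in
\cite{Si}.\medskip

\noindent{\bf Definition} {\em Let $\omega$ be a skew-symmetric bilinear
form on $G/[G,G]$ with values in $\Z$ or $\Z/4\Z$. Then $\Sk_\omega(G,R,A)$
is the associative $R$-algebra with $1$ which has generators $x_g$,
$g\in G$, and relations $x_{hgh^{-1}}=x_g$, $x_e=2$ and}
\begin{equation}\label{trace}
x_gx_h=A^{\omega(g,h)}x_{gh}+A^{-\omega(g,h)}x_{gh^{-1}}.
\end{equation}

As in \cite{Si}, we note two consequences:
\begin{equation}\label{symmetries}
x_{h^{-1}}=x_h,\qquad x_hx_g=(-1)^{\omega(g,h)}x_gx_h.
\end{equation}
The first is (\ref{trace}) for $g=e$. For the second, exchange $g$ and $h$
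in (\ref{trace}) and use $x_{hg}=x_{gh}$, $x_{hg^{-1}}=x_{gh^{-1}}$ and
$A^{-1}=-A$. Thus $\Sk_0(G,R,A)$ is commutative. In $\Sk(G,R)$ the same two
substitutions give $x_{gh}=x_{hg}$, which is conjugation invariance. Hence
$\Sk_0(G,R,A)=\Sk(G,R)$.

Let $L_1,L_2$ be disjoint oriented links in $F\times[0,1]$. Let $p$ be the
sum of the signs of the crossings where $L_1$ passes over $L_2$, and $q$ the
sum for those where $L_2$ passes over $L_1$. The intersection form of $F$ is
$\omega(L_1,L_2)=p-q$. Put\footnote{This equals
$\frac12(p-q)-\frac12(p+q)=\frac12\omega-lk$, the definition in \cite{Si}.}
$$d(L_1,L_2)=-q\in\Z/4\Z,$$
and again $D(L)=d(L,L^*)$.

\begin{theorem}\label{th3} (Sikora \cite{Si}; proof in Section \ref{sproofs})
If $\omega$ is the intersection form of $F$, then the algebra $\Sk(F,R,A)$
is isomorphic to $\Sk_\omega(\pi_1(F),R,A)$. The generator $x_g$ corresponds
to $A^{D(K)}K$, for any framed knot $K$ freely homotopic to $g^{\pm1}$.
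\end{theorem}

The proof of these theorems in \cite{Si} lifts the linking form, constructs
the product, and then builds a homomorphism in each direction. It rests on
four identities for $D$, two for self-crossings and two for {\em mixed}
crossings, that is, crossings of different components.

Later arguments work over $\C$ and compare the parameters $\sqrt{-1}$ and
$-1$, so they reach the fundamental group through the theorem of
\cite{PS1,PS2}. March\'e \cite{Ma} treats surfaces by means of the basis of
multicurves and a parity lemma for ribbon surfaces. Frohman,
Kania-Bartoszynska and L\^e \cite{FKL} extend his isomorphism and express it
through the writhe. Closest to our argument is that of Detcherry
\cite[Proposition 5.2]{De} for link exteriors in $S^3$. He rescales each
link according to its writhe and number of components, and then counts
crossings separately for a self-crossing and for a mixed one. An earlier
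use of rescaling to compare skein modules is \cite{Ba}.

We rescale as well, but compare the skein module directly with
$\Sk_\omega$, and we use none of these results. Three things make the proof
short. Self-crossings can be dropped from the definition of the skein
module. The exponent of Sikora's inverse map is minus the writhe plus a
homological term, so its change under each remaining relation can be read
off. Finally, the product comes with the isomorphism and needs no separate
construction.

\section{The proofs}\label{sproofs}
We work in a setting which contains both of the previous ones. Let $N$ be a
$3$-manifold and $T\subset\partial N$ a possibly empty subsurface such that
$$H_1(N,T;\Z/4\Z)=H_2(N,T;\Z/4\Z)=0.$$
Let $M\subset N$ be a $3$-dimensional submanifold. For disjoint integral
$1$-cycles $Z_1,Z_2$ in the interior of $M$, put
$$d(Z_1,Z_2)=-C\cdot Z_2\in\Z/4\Z,\qquad
\omega(Z_1,Z_2)=d(Z_1,Z_2)-d(Z_2,Z_1),$$
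where $C$ is a $2$-chain mod $4$ in $N$ with $\partial C=Z_1$ relative to
$T$. (Compare the mod $2$ linking number in \cite{FKL}.) Such a chain exists
because $H_1$ vanishes, and its choice is immaterial because $H_2$ vanishes.
The function $d$ is additive in each variable. As before, $D(L)=d(L,L^*)$.

\begin{lemma}\label{linking}
\begin{enumerate}
\item[(a)] $\omega$ is a skew-symmetric bilinear form on $H_1(M,\Z)$.
\item[(b)] Let $L$ and $L'$ be framed oriented links which agree outside a
ball. If the sum of the crossing signs in the ball is larger by $k$ for $L'$
than for $L$, then $D(L')=D(L)-k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take all chains in general position. For a $2$-chain $P$ and a $1$-cycle
$Z$ in the interior of $M$ we have
$$d(\partial P,Z)=-P\cdot Z=d(Z,\partial P).$$
The first equality is the definition. The second is the usual symmetry
$P\cdot\partial C=C\cdot\partial P$, obtained by counting the endpoints of
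$C\cap P$. So $\omega$ vanishes when either argument is a boundary, which
gives (a).

In (b), write $L'-L=\partial P$ and $(L')^*-L^*=\partial P^*$ with $P,P^*$
in the ball. Then
$$D(L')-D(L)=d(\partial P,L^*)+d(L',\partial P^*)=-P\cdot L^*-P^*\cdot L'$$
depends only on the two tangles in the ball. We may therefore close them up
in $S^3$, where $-D$ is the writhe modulo $4$.
\end{proof}

\begin{theorem}\label{main}
Formula (\ref{product}) makes $\Sk(M,R,A)$ an associative $R$-algebra, and
there is an algebra isomorphism
$$\Psi:\Sk_\omega(\pi_1(M),R,A)\to\Sk(M,R,A)$$
with $\Psi(x_g)=A^{D(K)}K$ for every framed knot $K$ freely homotopic to
$g^{\pm1}$.
\end{theorem}

The main theorem of \cite{Si} consists of the following two cases.
\begin{enumerate}
\item[(I)] $N$ is a rational homology sphere without $2$-torsion and
$T=\emptyset$. If $C_0$ is an integral chain with $\partial C_0=rL_1$, we can
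take $C=r^{-1}C_0$, so $d=-lk$. This is symmetric, so $\omega=0$, and we
obtain Theorems \ref{th1} and \ref{th2}.
\item[(II)] $M=N=F\times[0,1]$ and $T=F\times\{1\}$. Take for $C$ the
vertical wall rising from $L_1$ to $T$. It meets $L_2$ at the crossings where
$L_2$ is on top, so $d=-q$, and $\omega=p-q$ is the intersection form mod $4$.
If $L_1$ lies above $L_2$ then $d=0$, so (\ref{product}) is the stacking
product. We obtain Theorem \ref{th3}.
\end{enumerate}

Call a framed link {\em labelled} if its components $K_1,\dots,K_n$,
$n\ge0$, are oriented and ordered. Let $V$ be the free $R$-module on the
isotopy classes of labelled links in $M$. We will present both sides of
Theorem \ref{main} as quotients of $V$.

Suppose that consecutive components $K_i,K_{i+1}$ of $L$ form a positive
crossing $\sigma$ in some ball. Let $L_+$ be the oriented smoothing of this
crossing. Let $L_-$ be the oriented smoothing made after reversing $K_{i+1}$.
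In both links the fused component takes the place of $K_i,K_{i+1}$ in the
order. Inside the ball, $L_+$ is $\one$ and $L_-$ is $E$.

Consider the following two lists of relations in $V$. In rows 1--5, $L'$ is
the result of applying the move to $L$. In row 3 the new component may take
any place in the order. In rows 5 and 6, $w=\omega(K_i,K_{i+1})$.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cl|l|l}
 & move & list (S) & list (G)\\ \hline
1 & add a positive kink & $L'=AL$ & $L'=L$\\
2 & change a crossing & $L'=-L$ & $L'=L$\\
3 & insert $\bigcirc$ & $L'=2L$ & $L'=2L$\\
4 & reverse a component & $L'=L$ & $L'=L$\\
5 & swap labels $i,\,i+1$ & $L'=L$ & $L'=(-1)^wL$\\
6 & fuse $K_i,\,K_{i+1}$ & $L=AL_++A^{-1}L_-$ & $L=A^{w}L_++A^{-w}L_-$
\end{tabular}
\end{center}

\begin{lemma}\label{skein}
Forgetting the labels identifies $V/(\mathrm S)$ with $\Sk(M,R,A)$.
\end{lemma}

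\begin{proof}
Rows 4 and 5 forget the labels. Then row 3 is (\ref{circle}), and row 6 is
(\ref{kauffman}) at an arbitrary mixed crossing. Rows 1 and 2 hold in the
skein module: resolving a positive kink gives the factor $-A^3=A$, and
adding the two forms of (\ref{kauffman}) gives $\sigma+\sigma^{-1}=0$.

It remains to derive (\ref{kauffman}) at a self-crossing from (S). Orient
the component and turn the ball so that both strands point upwards. The
crossing is then some $\sigma^\eps$, and the two strands of its smoothing
$\one$ lie on different components. So both crossings of
$\sigma^\eps\sigma^{-\eps}$, which is isotopic to $\one$, are mixed.
Resolve the second one by row 6. The tangle $\sigma^\eps E$ is $E$ with a
kink of sign $-\eps$, so by row 1 it equals $-A^{-3\eps}E$. Thus
$$\one=A^{-\eps}\sigma^\eps+A^{\eps}\sigma^\eps E
      =A^{-\eps}\sigma^\eps-A^{-2\eps}E.$$
Multiplying by $A^\eps$ gives (\ref{kauffman}).
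\end{proof}

For a labelled link $L$ put $x_L=x_{g_1}\cdots x_{g_n}$, where
$g_i\in\pi_1(M)$ is freely homotopic to $K_i$.

\begin{lemma}\label{group}
The map $L\mapsto x_L$ identifies $V/(\mathrm G)$ with
$\Sk_\omega(\pi_1(M),R,A)$.
\end{lemma}

\begin{proof}
We start as in the case of the parameter $-1$ in \cite{PS1,PS2}. Regard
$x_L$ as a monomial in the free associative algebra $\mathcal F$ on the
conjugacy classes of $\pi_1(M)$. Every monomial arises in this way, and two
labelled links give the same one exactly when they are homotopic. A generic
homotopy consists of isotopies and crossing changes, and any two framings
differ by kinks. So the quotient of $V$ by rows 1 and 2 is $\mathcal F$.

If $K_i$ and $K_{i+1}$, based at their crossing, represent $g$ and $h$, then
the fused component of $L_\pm$ represents $gh^{\pm1}$. Hence rows 3 and 6
set to zero the elements
$$u\,(x_e-2)\,v\quad\text{and}\quad
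u\,\bigl(x_gx_h-A^{\omega(g,h)}x_{gh}-A^{-\omega(g,h)}x_{gh^{-1}}\bigr)\,v$$
of $\mathcal F$, where $u,v$ are monomials. All $g,h,u,v$ occur: place a
positive crossing at the base point, close up its strands by disjoint arcs
representing $g$ and $h$, and add a component for each letter of $u$ and
$v$. So these elements span the ideal which defines $\Sk_\omega$. Rows 4
and 5 add nothing, by (\ref{symmetries}).
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
For a labelled link $L$ define $Q(L)\in\Z/4\Z$ by
\begin{equation}\label{Q}
Q(L)=D(L)+\sum_{i<j}\omega(K_i,K_j)=\sum_iD(K_i)+2\sum_{i<j}d(K_i,K_j).
\end{equation}
The two expressions agree because
$D(L)=\sum_iD(K_i)+\sum_{i\ne j}d(K_i,K_j)$. The second is the one used in
\cite{Si}. It shows that move 4 preserves $Q$, since $2d=-2d$.

For the other moves use the first expression and Lemma \ref{linking}. Moves
1, 2 and 3 preserve the sum of the $\omega$'s and change $D$ by $-1$, $2$
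and $0$. Move 5 replaces the term $w$ by $-w$. Passing to $L_+$ removes a
positive crossing and the term $w$. After $K_{i+1}$ is reversed, which
preserves $Q$, passing to $L_-$ removes a negative crossing and the term
$-w$. So in the six rows $Q$ changes by
$$-1,\qquad 2,\qquad 0,\qquad 0,\qquad -2w,\qquad \pm(1-w).$$

Let $\Theta$ be the automorphism of $V$ given by $\Theta(L)=A^{Q(L)}L$. By
this list, $\Theta$ carries each relation of (G) to a unit multiple of the
relation of (S) in the same row. Rows 3 and 4 are clear, and in the others,
with $Q=Q(L)$,
\begin{align*}
\Theta(L'-L)&=A^{Q-1}(L'-AL) &&\text{(row 1)},\\
\Theta(L'-L)&=-A^{Q}(L'+L) &&\text{(row 2)},\\
\Theta(L'-(-1)^wL)&=(-1)^wA^{Q}(L'-L) &&\text{(row 5)},\\
\Theta(L-A^wL_+-A^{-w}L_-)&=A^{Q}(L-AL_+-A^{-1}L_-) &&\text{(row 6)}.
\end{align*}
By Lemmas \ref{skein} and \ref{group}, $\Theta$ induces an isomorphism of
$R$-modules
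$$\Psi:\Sk_\omega(\pi_1(M),R,A)\to\Sk(M,R,A),\qquad \Psi(x_L)=A^{Q(L)}L.$$
For a knot, $Q(K)=D(K)$, as required.

Now carry the product of $\Sk_\omega$ over to $\Sk(M,R,A)$ by $\Psi$. Given
disjoint labelled links $L_1,L_2$, label their union with $L_1$ first. Then
$x_{L_1}x_{L_2}=x_{L_1\cup L_2}$, and by (\ref{Q}),
$$Q(L_1\cup L_2)=Q(L_1)+Q(L_2)+2d(L_1,L_2).$$
So the transported product is $L_1\cdot L_2=A^{2d(L_1,L_2)}L_1\cup L_2$,
which is (\ref{product}). In particular, (\ref{product}) is well defined
and associative, and $\Psi$ is an isomorphism of algebras. \qed\medskip

\noindent{\bf Remark} Suppose only that $A^4=1$, and put $t=-A^3$. In (S),
the factors in rows 1--3 become $t$, $A^2$ and $-2A^2$. In (G), replace $A$
by $t$ and $(-1)^w$ by $t^{2w}$. With $\Theta(L)=(-A^2)^nt^{Q(L)}L$ for a
link of $n$ components, the same proof gives
$\Sk(M,R,A)\simeq\Sk_\omega(\pi_1(M),R,t)$. For $A=-1$ we have $t=1$, so $Q$
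and $\omega$ drop out and $M$ may be arbitrary. This recovers the theorem of
\cite{PS1,PS2}.

\end{document}
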